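\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[$L$-orthogonal sequences and $Q$-points]{$L$-orthogonal sequences and $Q$-points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L$-orthogonal element; $L$-orthogonal sequence; $Q$-point}
\subjclass[2020]{Primary 46B20, 46B04; Secondary 46B26, 03E35}

\begin{abstract}
Avil\'es, Mart\'inez-Cervantes and Rueda Zoca proved that ZFC does not decide whether every $L$-orthogonal sequence in a Banach space has an $L$-orthogonal element in its weak*-closure. We give a short and elementary proof of their theorem, including its extension to $Q$-points by Hru\v{s}\'ak and S\'aenz and the positive answer for density at most $\mathfrak p$. The positive results come from norming a sum of far apart terms of the sequence. The negative one comes from computing the norm of one vector with three nonzero coordinates in an explicit space. Consistently, this space has no $L$-orthogonal elements at all.
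\end{abstract}

\maketitle

\section{Introduction}

Copies of $\ell_1$ in a Banach space $X$ can be detected by two orthogonality conditions. An element $u\in S_{X^{**}}$ is \emph{$L$-orthogonal} if
$$\|x+u\|=1+\|x\|\quad\text{for all }x\in X,$$
and a sequence $\{x_n\}\subseteq B_X$ is \emph{$L$-orthogonal} if $\|x+x_n\|\to 1+\|x\|$ for all $x\in X$. Up to renorming, the existence of either object is equivalent to the containment of $\ell_1$. This is due to G.~Godefroy \cite[Theorem II.4]{god} for elements, and to V.~Kadets, V.~Shepelska and D.~Werner \cite[Theorem 4.3]{ksw} for sequences. For a fixed norm, A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca \cite{amr} studied the following problem.

\begin{question}\label{question}
Does the $w^*$-closure in $X^{**}$ of an $L$-orthogonal sequence of $X$ always contain an $L$-orthogonal element?
\end{question}

Their main result is that this question is independent of ZFC. They show that limits through selective ultrafilters are always $L$-orthogonal \cite[Theorem 5.3]{amr}, and that there is an $L$-orthogonal sequence whose limit can be $L$-orthogonal only if it is taken through a $Q$-point \cite[Theorem 7.4]{amr}. They also obtain a positive answer in ZFC for spaces of density at most $\mathfrak p$ \cite[Theorem 4.1]{amr}. Their positive results rest on estimates for convex combinations over finite-dimensional subspaces and, for selective ultrafilters, on a theorem of Mathias about analytic ideals. Their counterexample requires a dominated convergence theorem for filters, a family of $C(K)$ spaces and an amalgamation of that family.

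M.~Hru\v{s}\'ak and L.~S\'aenz \cite{hs} later used a new characterization of $Q$-points to prove that these are exactly the ultrafilters whose limits always preserve $L$-orthogonality; see also the account in \cite[Section 1]{amps}. Then Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz \cite{amps} obtained, consistently, a space with an $L$-orthogonal sequence and no $L$-orthogonal elements. They adapt the construction of \cite{amr}, building one space for each of a family of measures and amalgamating the results.

Our purpose is to prove the independence theorem directly from the definitions. Section~\ref{sect:sparse} contains the only lemma. From it we deduce the result on small density in Section~\ref{sect:p}, and the theorem of Hru\v{s}\'ak and S\'aenz, which covers selective ultrafilters, in Section~\ref{sect:Q}. In Section~\ref{sect:example} we give the counterexample. Its norm is a single formula, and the identity \eqref{eq:three} takes the place of the measure theory and the auxiliary spaces. Together, these results show in ZFC that Question~\ref{question} has a positive answer if and only if a $Q$-point exists. Set theory is quoted only for the classical fact that ZFC does not decide the existence of $Q$-points. Section~\ref{sect:absence}, which is not needed for the main result, shows that the same space also serves as the counterexample of \cite{amps}.

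Several ideas are inherited. Choosing terms one after another with summable errors goes back to B.~Maurey \cite{maurey}; see \cite[Section 3]{amr}. The recursion in Section~\ref{sect:p} is the one in \cite[Theorem 4.1]{amr}, and separating even from odd intervals is a standard device for $Q$-points. The idea of adding a $c_0$-coordinate for each obstruction comes from \cite[Theorem 7.4]{amr}. Here the obstructions are the partitions themselves.

Banach spaces are real, $B_X$ and $S_X$ denote the unit ball and sphere, and $\N=\{1,2,\ldots\}$. For a bounded sequence $\{x_n\}$ in $X$ and an ultrafilter $\U$ on $\N$, the element $u=\lim_\U x_n\in X^{**}$ is given by $u(f)=\lim_\U f(x_n)$ for $f\in X^*$. These limits form the $w^*$-closure of the sequence, and those with $\U$ nonprincipal are its $w^*$-cluster points. If $\{x_n\}\subseteq B_X$ then $\|u\|\leq 1$, so $u$ is $L$-orthogonal as soon as $\|x+u\|\geq 1+\|x\|$ for all $x\in X$.

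\section{Sums of far apart terms}\label{sect:sparse}

Given $g:\N\to\N$, call a set $B\subseteq\N$ \emph{$g$-sparse} if $g(m)<n$ whenever $m<n$ are in $B$. A functional that norms a sum of unit vectors of nearly maximal length must be large on each summand. For this reason the next lemma only has to control sums with coefficients $0$ and $1$, of which there are finitely many at each stage.

\begin{lemma}\label{lemma}
Let $\{x_n\}$ be an $L$-orthogonal sequence in $X$, let $x\in X$ and let $\varepsilon>0$. There is a strictly increasing $g:\N\to\N$, with $g(m)>m$ for all $m$, such that
$$\|x+{\textstyle\lim_\U} x_n\|\geq 1+\|x\|-\varepsilon$$
for every nonprincipal ultrafilter $\U$ that contains a $g$-sparse set.
\end{lemma}

\begin{proof}
Since $\{1,\ldots,m\}$ has finitely many subsets, we can choose $g(m)>m$, strictly increasing in $m$, so that
$$\Big\|x+\sum_{j\in F}x_j+x_n\Big\|\geq\Big\|x+\sum_{j\in F}x_j\Big\|+1-2^{-m}\varepsilon$$
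for all $F\subseteq\{1,\ldots,m\}$ and $n>g(m)$. Let $\{b_0<b_1<\cdots\}\in\U$ be $g$-sparse. Apply this inequality with $m=b_{i-1}$, $n=b_i$ and $F=\{b_j:1\leq j<i\}$. Adding over $i=1,\ldots,k$ gives
$$\|x+x_{b_1}+\cdots+x_{b_k}\|\geq\|x\|+k-\varepsilon.$$
Let $f_k\in B_{X^*}$ norm the vector on the left. As $f_k(x_{b_j})\leq 1$ for all $j$, dropping $k-1$ summands leaves
$$f_k(x+x_{b_i})\geq 1+\|x\|-\varepsilon\qquad(1\leq i\leq k).$$
A $w^*$-cluster point $f\in B_{X^*}$ of $\{f_k\}$ satisfies this inequality for every $i\geq1$. Since $\{b_1,b_2,\ldots\}\in\U$, evaluating $x+\lim_\U x_n$ at $f$ finishes the proof.
\end{proof}

\section{Spaces of small density}\label{sect:p}

Write $A\subseteq^*B$ when $A\setminus B$ is finite. The cardinal $\mathfrak p$ is the least size of a family of subsets of $\N$ whose finite intersections are infinite, but for which no infinite set $A$ satisfies $A\subseteq^*B$ for all its members $B$.

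\begin{theorem}\label{theo:p}
In a Banach space $X$ of density at most $\mathfrak p$, every $L$-orthogonal sequence $\{x_n\}$ has an $L$-orthogonal $w^*$-cluster point.
\end{theorem}

\begin{proof}
Take a dense set $D\subseteq X$ with $|D|\leq\mathfrak p$. List as $\{g_\alpha:\alpha<\mathfrak p\}$, with repetitions if necessary, the functions that Lemma~\ref{lemma} provides for $x\in D$ and $\varepsilon=1/k$, $k\in\N$. Every infinite set has an infinite $g_\alpha$-sparse subset. So, by the definition of $\mathfrak p$, we can recursively choose infinite $g_\alpha$-sparse sets $B_\alpha$ with $B_\alpha\subseteq^*B_\beta$ for $\beta<\alpha$. Let $\U$ be a nonprincipal ultrafilter containing every $B_\alpha$. The lemma gives $\|x+\lim_\U x_n\|\geq1+\|x\|$ for $x\in D$, and hence for all $x\in X$.
\end{proof}

\section{Limits through $Q$-points}\label{sect:Q}

Let $\Pi$ be the set of all partitions of $\N$ into nonempty finite sets, called \emph{blocks}. A \emph{selector} of $P\in\Pi$ is a set with at most one point in each block of $P$. A nonprincipal ultrafilter is a \emph{$Q$-point} if it contains a selector of every $P\in\Pi$. Selective ultrafilters are defined by asking the same for all partitions into sets outside the ultrafilter, so they are $Q$-points.

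\begin{theorem}\label{theo:Q}
If $\{x_n\}$ is an $L$-orthogonal sequence in a Banach space $X$ and $\U$ is a $Q$-point, then $\lim_\U x_n$ is $L$-orthogonal.
\end{theorem}

\begin{proof}
Fix $x\in X$ and $\varepsilon>0$, and take $g$ from Lemma~\ref{lemma}. It suffices to find a $g$-sparse set in $\U$. Put $n_1=1$ and $n_{k+1}=g(n_k)$, and let $B\in\U$ be a selector of the partition into the intervals $[n_k,n_{k+1})$. As $\U$ is an ultrafilter, we may assume that all the intervals that meet $B$ have indices of the same parity. If $m<n$ are in $B$ and $m\in[n_k,n_{k+1})$, then $g(m)<g(n_{k+1})=n_{k+2}\leq n$.
\end{proof}

\section{A counterexample built from partitions}\label{sect:example}

For $a\in\ell_1$ and $P\in\Pi$ put
$$\|a\|_P=\sum_{A\in P}\max_{n\in A}|a(n)|,$$
and let $E$ be the space $\ell_1\oplus c_0(\Pi)$ with the norm
$$\|(a,t)\|=\sup_{P\in\Pi}\big(\|a\|_P+|t(P)|\big).$$
We have $\|a\|_P\leq\|a\|_1$, with equality for the partition into singletons. Thus
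$$\max\{\|a\|_1,\|t\|_\infty\}\leq\|(a,t)\|\leq\|a\|_1+\|t\|_\infty,$$
and $E$ is a Banach space. The unit vectors $e_n$ of $\ell_1$ and $\delta_P$ of $c_0(\Pi)$ have norm one in $E$. If $m\neq n$ lie in the same block of $P$, then
\begin{equation}\label{eq:three}
\|2\delta_P+e_m+e_n\|=3,
\end{equation}
because the term of the supremum indexed by $P$ is $1+2$, and all the others are at most $2$.

\begin{theorem}\label{theo:example}
The sequence $\{e_n\}$ is $L$-orthogonal in $E$. If an ultrafilter $\U$ is not a $Q$-point, then $\lim_\U e_n$ is not $L$-orthogonal.
\end{theorem}

\begin{proof}
Fix $P\in\Pi$. If $a$ is finitely supported, then for large $n$ the block of $n$ misses the support of $a$, so $\|a+e_n\|_P=\|a\|_P+1$. By approximation, $\|a+e_n\|_P\to\|a\|_P+1$ for every $a\in\ell_1$. Therefore
$$\liminf_n\|(a,t)+e_n\|\geq\|a\|_P+|t(P)|+1$$
for all $(a,t)\in E$. Taking the supremum over $P$ and using the triangle inequality, we see that $\{e_n\}$ is $L$-orthogonal.

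Now suppose that $u=\lim_\U e_n$ is $L$-orthogonal. Then $u\notin E$, since $\|-u+u\|=0$, so $\U$ is nonprincipal. Given $P\in\Pi$, we have $\|\delta_P+u\|=2$, so some $f\in B_{E^*}$ satisfies $(\delta_P+u)(f)>3/2$. Hence
$$B=\{n\in\N: f(\delta_P+e_n)>3/2\}\in\U.$$
Two distinct points $m,n\in B$ give $f(2\delta_P+e_m+e_n)>3$, so by \eqref{eq:three} they lie in different blocks. Thus $B$ is a selector of $P$, and $\U$ is a $Q$-point.
\end{proof}

\begin{corollary}\label{cor:main}
Question~\ref{question} has a positive answer if and only if there is a $Q$-point. Consequently, if ZFC is consistent, it does not decide Question~\ref{question}.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems~\ref{theo:Q} and~\ref{theo:example}. The Continuum Hypothesis implies that selective ultrafilters, and hence $Q$-points, exist \cite[Proposition 10.9]{halbeisen}. On the other hand, A.~W.~Miller \cite{miller} proved that it is consistent with ZFC that there are no $Q$-points.
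\end{proof}

\section{Absence of $L$-orthogonals}\label{sect:absence}

We finally look at arbitrary elements of $E^{**}$. Identity \eqref{eq:three} restricts them as well.

\begin{proposition}\label{prop:measure}
If $E$ has an $L$-orthogonal element, then there is a finitely additive probability $\nu$ on the subsets of $\N$, vanishing on finite sets, such that every $P\in\Pi$ has selectors of $\nu$-measure arbitrarily close to $1$.
\end{proposition}

\begin{proof}
Let $u=(\mu,\tau)\in E^{**}=\ell_\infty^*\oplus\ell_\infty(\Pi)$ be $L$-orthogonal, and regard $\mu$ as a finitely additive signed measure on $\N$. Since $\|(a,t)\|\geq\|a\|_1$, its variation $\nu=|\mu|$ satisfies $\nu(\N)\leq1$.

Let $e$ be any of the vectors $e_n$ or $\delta_P$, with coordinate functional $e^*$. Changing the sign of this coordinate is a surjective isometry $R$ of $E$, so
$$1=\|R^{**}u\|=\|u-2u(e^*)e\|=1+2|u(e^*)|.$$
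Hence $u(e^*)=0$. This means that $\tau=0$ and that $\nu$ vanishes on finite sets.

Fix $P\in\Pi$ and $0<\varepsilon<1/4$. Choose $f\in B_{E^*}$ with $(\delta_P+u)(f)>2-\varepsilon$, so that $f(\delta_P)$ and $u(f)$ both exceed $1-\varepsilon$. If $m\neq n$ share a block of $P$, then \eqref{eq:three}, with suitable signs on $e_m$ and $e_n$, gives
$$|f(e_m)|+|f(e_n)|\leq3-2f(\delta_P)<3/2.$$
Therefore $S=\{n:|f(e_n)|\geq3/4\}$ is a selector of $P$. Moreover,
$$1-\varepsilon<u(f)=\int f(e_n)\,d\mu(n)\leq\nu(S)+\tfrac34\big(1-\nu(S)\big),$$
so $\nu(S)>1-4\varepsilon$. In particular $\nu(\N)=1$.
\end{proof}

The measure $\nu$ is a fit $Q$-measure in the terminology of \cite{amps}, so we recover \cite[Theorem 1.3]{amps}: if no such measures exist, then some Banach space has an $L$-orthogonal sequence but no $L$-orthogonal element. By \cite[Theorem 1.2]{amps}, it is consistent with ZFC that no finitely additive probability on $\N$ vanishing on finite sets gives positive measure to a selector of every $P\in\Pi$. In any such model, $E$ has no $L$-orthogonal elements.

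\end{document}
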